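\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Th}{\mathcal{T}_h}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RT}{\mathcal{RT}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\uu}{\underline{u}}
\newcommand{\uv}{\underline{v}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\title{Low-order refined preconditioners on simplices\\ and nearly linear time solvers for Stokes flow\\ of arbitrary polynomial degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a mass-conserving mixed stress discretization of Stokes flow, of any polynomial degree and on any shape-regular triangular or tetrahedral mesh, can be solved to accuracy $\epsilon$ in an expected number of $O(N\log^3N\log(1/\epsilon))$ arithmetic operations, setup included. Here $N$ is the number of unknowns, and the constant is independent of the mesh size, the degree, and the viscosity. The main step is a simplicial counterpart of the spectral equivalence between high-order and low-order tensor product elements: an explicit graph Laplacian with $O(N)$ edges, combined with $L^2$-projections, preconditions the velocity block uniformly in the mesh size and the degree. The same construction solves the Poisson equation with continuous Lagrange elements of any degree in nearly linear time.
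\end{abstract}

\noindent\textbf{Keywords.} mass-conserving mixed stress formulation, low-order refined preconditioners, $hp$ finite elements, simplicial meshes, graph Laplacians

\smallskip
\noindent\textbf{AMS subject classifications.} 65F08, 65N22, 65N30, 65N35, 76D07

\section{Introduction}
\label{Sec:Introduction}
In this paper, we show that Stokes flow can be computed on simplicial meshes at a cost that is nearly proportional to the number of unknowns, however high the polynomial degree is. We consider a bounded Lipschitz polytope $\Omega\subset\mathbb{R}^d$, $d=2,3$, a constant viscosity $\nu>0$, and the problem
\begin{equation}
\label{strong}
-\nu\Delta u+\nabla p=f,\quad \dv u=0\quad\text{in }\Omega,\qquad u=0\quad\text{on }\partial\Omega .
\end{equation}

The mass-conserving mixed stress (MCS) methods of Gopalakrishnan, Lederer, and Sch\"oberl~\cite{GLSa,GLSb} produce exactly divergence-free velocities and are defined for every degree $k\ge1$. Hu, Park, and Wang~\cite{HPW} recently constructed block preconditioners for the weakly symmetric MCS method whose iteration counts are independent of the mesh size and the viscosity. Their constants may depend on $k$. An earlier auxiliary space preconditioner, for the statically condensed system, is analyzed in~\cite{KLS}. For a high-order method, a bounded iteration count is only part of optimality. An element carries about $k^d$ unknowns, while a dense element matrix takes $k^{2d}$ operations to apply and $k^{3d}$ to factor.

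On quadrilaterals and hexahedra, this difficulty has a classical remedy. The high-order stiffness matrix is spectrally equivalent to a sparse low-order matrix on the Gauss--Lobatto grid~\cite{Orszag,Canuto,PR}. Such low-order refined preconditioners are available for the whole de Rham complex~\cite{PKD}; see~\cite{BF,Pazner} for other fast methods on tensor product cells. On simplices, the low-order preconditioners of~\cite{WPH,CW} are supported by computations, without a bound uniform in $k$. Vertex patch methods have uniformly bounded condition numbers~\cite{SMPZ}, but they require high-order local solves. Work on the local cost includes sparse bases~\cite{BP}, an $O(k^3)$ method on triangles~\cite{AJS}, and an $O(k^6)$ method on tetrahedra~\cite{BFKP}. We know of no earlier solver on general simplicial meshes whose cost per element is $k^d$ up to logarithmic factors, even for the Poisson equation.

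We prove three results, for shape-regular meshes that need be neither quasi-uniform nor hierarchical.
\begin{itemize}
\item Split each simplex into $d+1$ quadrilaterals or hexahedra, and let $\Lambda_0$ be the weighted graph Laplacian of the Gauss--Lobatto grid of degree $2(k+d-1)$ on these cells. Let $R$ take $L^2$-projections on simplices and facets. Then $R\Lambda_0^{-1}R^T$ is a preconditioner for each component of the MCS velocity block, with condition number bounded independently of the mesh size and $k$ (Theorem~\ref{Thm:LOR}).
\item The MCS system can be solved in $O(N\log^3N\log(1/\epsilon))$ operations (Theorem~\ref{Thm:Stokes}).
\item The same bound holds for the Poisson equation with continuous Lagrange elements, if $\partial\Omega$ is connected (Theorem~\ref{Thm:Lagrange}).
\end{itemize}
The first result is deterministic. Randomness enters the other two only through the approximate factorization of graph Laplacians.

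On cubes, the classical theory rests on the $H^1$-stability of Gauss--Lobatto interpolation, and no substitute for it is known on simplices. The MCS method does not need one. After hybridization its unknowns are moments, and taking moments commutes with its discrete gradient. Hence $R$ has norm at most one from $H^1$ into the energy space of the method. We show that a tensor product space of degree about $2k$ realizes all moments with uniformly bounded energy, and that $R$ can be applied in nearly linear time.

The construction is an instance of the fictitious and auxiliary space methods~\cite{Nep,Xu}. The reduction of low-order finite element systems to graph Laplacians is due to~\cite{BHV}. That a proportionally larger degree detects the $H^{-1}$-norm of a polynomial functional was proved on a square in~\cite{CNSV}. We also rely on the stable polynomial extensions on vertex patches of~\cite{BPS,EV15,EV20,CFV}. We treat the MCS method whose stress is $\nu\nabla u$. The weakly symmetric variant studied in~\cite{HPW} is not covered.

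Section~\ref{Sec:MCS} describes the discretization. Section~\ref{Sec:LOR} constructs the low-order refined preconditioner, and Section~\ref{Sec:Block} applies it to the Stokes system. Section~\ref{Sec:Lagrange} treats Lagrange elements, and Section~\ref{Sec:Conclusion} concludes. Two technical lemmas are proved in the appendices.

\subsection{Notation}
Let $\Th$ be a conforming, shape-regular simplicial mesh of $\Omega$. We write $T$ for its elements, $F$ for its facets, and $h_T$ for the diameter of $T$. The symbols $\PP^j$ and $\QQ^j$ denote polynomials of total degree at most $j$ and of degree at most $j$ in each variable. The space $\PP^j(\Th)$ consists of discontinuous piecewise polynomials, $\Pi_j$ is the $L^2$-projection onto it, and $\nabla_h$ is the elementwise gradient. We use $(\cdot,\cdot)_D$ and $\|\cdot\|_D$ for the $L^2(D)$-inner product and norm, and omit $D=\Omega$.

The constants in $\lesssim$, $\eqsim$, and $O(\cdot)$ depend only on $\Omega$ and the shape regularity. For symmetric matrices, these relations refer to quadratic forms. Suprema exclude vanishing denominators. We put $N=k^d\,\#\Th$, which is comparable to the number of unknowns.

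Costs are counted in exact real arithmetic, and $\log x$ in a cost bound means $\log(2+x)$. Elementary functions have unit cost. The $O(k)$ nodes and weights of the univariate Gauss and Gauss--Lobatto rules are taken as given.

\section{MCS formulation}
\label{Sec:MCS}

\subsection{Finite element discretization}
For a matrix field $\tau$ and a unit normal $n$, let $\tau_{nn}=n^T\tau n$ and $\tau_{nt}=\tau n-\tau_{nn}n$. With the Raviart--Thomas space $\RT^k=(\PP^k)^d+x\PP^k$, the discrete spaces are
\begin{gather*}
V_h=H_0(\dv;\Omega)\cap\RT^k(\Th),\qquad Q_h=L^2_0(\Omega)\cap\PP^k(\Th),\\
\Sigma_h=\{\tau\in\PP^k(\Th)^{d\times d}:\ \tr\tau=0,\ \tau_{nt}\text{ is continuous across interior facets}\}.
\end{gather*}
Set $b(\tau,v)=\sum_T[(\dv\tau,v)_T-(\tau_{nn},v\cdot n)_{\partial T}]$. The method seeks $(\sigma_h,u_h,p_h)\in\Sigma_h\times V_h\times Q_h$ such that
\begin{equation}
\label{MCS}
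\nu^{-1}(\sigma_h,\tau)+b(\tau,u_h)=0,\qquad
b(\sigma_h,v)+(p_h,\dv v)=-(f,v),\qquad
(\dv u_h,q)=0
\end{equation}
for all $(\tau,v,q)\in\Sigma_h\times V_h\times Q_h$. This is the formulation of~\cite{GLSa} in the spaces of~\cite{GLSb}. It is obtained from the scheme in~\cite{HPW} by dropping the symmetry constraint, together with its multiplier and the stress enrichment.

We work with a hybrid form of~\eqref{MCS}, in the manner of~\cite{AB}. Define
\[
Y=\prod_T\PP^{k-1}(T)\times\prod_F\PP^k(F),\qquad
Y_0=\{y\in Y:\ y_F=0\text{ for }F\subset\partial\Omega\}.
\]
The discrete gradient $G\colon Y\to\PP^k(\Th)^d$ is given by
\begin{equation}
\label{G}
(Gy,\tau)_T=-(y_T,\dv\tau)_T+\sum_{F\subset\partial T}(y_F,\tau\cdot n)_F,\qquad\tau\in\PP^k(T)^d,
\end{equation}
where $n$ is the outward normal. The moment map $R\colon H^1(\Omega)\to Y$ assigns to $u$ its $L^2$-projections onto each $\PP^{k-1}(T)$ and each $\PP^k(F)$. It maps $H^1_0(\Omega)$ into $Y_0$. Both operators act componentwise on vector fields.

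\subsection{Useful properties}
Integration by parts in~\eqref{G} gives
\begin{equation}
\label{commute}
GRu=\Pi_k\nabla u,\qquad u\in H^1(\Omega).
\end{equation}
Let $Z_h$ be the space of divergence-free fields in $\PP^k(\Th)^d\cap H(\dv;\Omega)$. Summing~\eqref{G} over the elements gives
\begin{equation}
\label{orthogonal}
(Gy,\sigma)=0\quad\text{for }\sigma\in Z_h,\ y\in Y,\quad\text{if }y\in Y_0\text{ or }\sigma\cdot n=0\text{ on }\partial\Omega.
\end{equation}

The operator $G$ is injective on $Y_0$. Indeed, as $\tau$ ranges over $\PP^k(T)^d$, the pair $(\dv\tau,\tau\cdot n)$ takes every value in $\PP^{k-1}(T)\times\prod_{F\subset\partial T}\PP^k(F)$ that is compatible with the divergence theorem~\cite{BBF}. Thus $Gy=0$ forces all components of $y$ on $T$ and $\partial T$ to equal a single constant, and the boundary condition makes it zero.

Every $q\in Q_h$ is the divergence of some $v\in H^1_0(\Omega)^d$ with $\|\nabla v\|\lesssim\|q\|$~\cite{GR}. By~\eqref{commute}, $\tr GRv=q$ and $\|GRv\|\le\|\nabla v\|$. Therefore
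\begin{equation}
\label{LBB}
\sup_{\uv\in Y_0^d}\frac{(\tr G\uv,q)}{\|G\uv\|}\gtrsim\|q\|,\qquad q\in Q_h.
\end{equation}

We also need to compare discrete and continuous distances. Let $U_h^r=\PP^r(\Th)\cap H^1_0(\Omega)$.

\begin{lemma}
\label{Lem:distance}
The following estimates hold uniformly in $k,r\ge1$:
\begin{align}
\label{distance_div}
\min_{\sigma\in Z_h}\|\tau-\sigma\|&\lesssim\sup_{u\in H^1_0(\Omega)}\frac{(\tau,\nabla u)}{\|\nabla u\|},&&\tau\in\PP^k(\Th)^d,\\
\label{distance_grad}
\min_{v\in U_h^r}\|\tau-\nabla v\|&\lesssim\min_{u\in H^1_0(\Omega)}\|\tau-\nabla u\|,&&\tau\in\PP^{r-1}(\Th)^d.
\end{align}
\end{lemma}

These are essentially the global estimates of~\cite{DV,Voh}, and we do not claim them as new. Appendix~\ref{App:distance} gives a short derivation from the vertex patch estimates.

\subsection{Algebraic formulation}
For $\uv\in Y_0^d$, let $\uv^\sharp\in V_h$ be the field with $\Pi_{k-1}\uv^\sharp=\uv_T$ on each $T$ and $\uv^\sharp\cdot n=\uv_F\cdot n$ on each $F$. These are the canonical degrees of freedom of $V_h$. For $\tau\in\PP^k(\Th)^{d\times d}$, \eqref{G} implies
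\begin{equation}
\label{hybrid_identity}
(G\uv,\tau)=-b(\tau,\uv^\sharp)+\sum_T\sum_{F\subset\partial T}(\uv_F,\tau_{nt})_F,\qquad \tr G\uv=\dv\uv^\sharp .
\end{equation}
The hybrid problem is to find $(\uu,p_h)\in Y_0^d\times Q_h$ such that
\begin{equation}
\label{hybrid}
\nu(G\uu,G\uv)-(p_h,\tr G\uv)=(f,\uv^\sharp),\qquad(\tr G\uu,q)=0,\qquad(\uv,q)\in Y_0^d\times Q_h .
\end{equation}

\begin{proposition}
\label{Prop:hybrid}
Problems~\eqref{MCS} and~\eqref{hybrid} have unique solutions. They have the same pressure, and $\sigma_h=\nu G\uu$, $u_h=\uu^\sharp$.
\end{proposition}
\begin{proof}
The injectivity of $G$ and~\eqref{LBB} make~\eqref{hybrid} uniquely solvable. Call $\uv$ tangential if $\uv^\sharp=0$. By~\eqref{hybrid_identity}, $G\uv$ is then trace-free, and a trace-free $\tau$ lies in $\Sigma_h$ exactly when it is orthogonal to all such $G\uv$. For the solution of~\eqref{hybrid} we have $\tr G\uu=\dv\uu^\sharp=0$. Testing with tangential $\uv$ shows that $\nu G\uu\in\Sigma_h$, and~\eqref{hybrid_identity} turns~\eqref{hybrid} into~\eqref{MCS}.

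For uniqueness in~\eqref{MCS}, let $f=0$. Testing with the solution gives $\sigma_h=0$, and then $p_h=0$ since $\dv V_h=Q_h$. Choose $\uu$ with $\uu^\sharp=u_h$. The field $G\uu$ is trace-free and orthogonal to $\Sigma_h$, so it equals $G\uv$ for a tangential $\uv$. Hence $\uu=\uv$ and $u_h=0$.
\end{proof}

We represent polynomials on elements and facets in the $L^2$-orthonormal bases~\eqref{Dubiner} below, and use the same symbols for operators and their matrices. Let $A=G^TG$ on $Y_0$, and let $B=\tr G\colon Y_0^d\to Q_h$. The matrix of~\eqref{hybrid} is
\begin{equation}
\label{algebraic}
\mathcal{A}=\begin{bmatrix}\nu I_d\otimes A&-B^T\\-B&0\end{bmatrix}.
\end{equation}
The scalar block $A$ is also the matrix of the hybridized Brezzi--Douglas--Marini method for the Poisson equation, after elimination of the flux.

\section{Low-order refined preconditioners}
\label{Sec:LOR}

\subsection{The auxiliary graph Laplacian}
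We use the standard subdivision of a triangle into three quadrilaterals and of a tetrahedron into four hexahedra. If $T$ has vertices $a,a_1,\dots,a_d$ and $c_J$ is the barycenter of $\{a\}\cup\{a_i:i\in J\}$, the cell $K$ at $a$ is the image of $\hat K=[0,1]^d$ under
\[
\Phi_K(t)=\sum_{J\subset\{1,\dots,d\}}c_J\prod_{i\in J}t_i\prod_{i\notin J}(1-t_i).
\]
These cells form a conforming mesh. Each $\Phi_K$ is an affine image of one fixed diffeomorphism, so the singular values of $D\Phi_K$ are comparable to $h_K:=h_T$. We write $\hat w_K=w\circ\Phi_K$, and set
\[
\mu=k+d-1,\qquad m=2\mu,\qquad
W=\{w\in H^1(\Omega):\hat w_K\in\QQ^m\text{ for all }K\},\qquad W_0=W\cap H^1_0(\Omega).
\]

Let $0=\xi_0<\dots<\xi_m=1$ and $\rho_0,\dots,\rho_m$ be the Gauss--Lobatto nodes and weights. This rule is exact on $\PP^{2m-1}$, and $\rho_0=\rho_m=1/(m(m+1))$. Uniformly in $m$, every $v\in\PP^m(0,1)$ satisfies~\cite{BM,Canuto,PR}
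\begin{equation}
\label{GLL}
\|v\|_{(0,1)}^2\eqsim\sum_{j=0}^m\rho_jv(\xi_j)^2,\qquad
\|v'\|_{(0,1)}^2\eqsim\sum_{j=0}^{m-1}\frac{(v(\xi_{j+1})-v(\xi_j))^2}{\xi_{j+1}-\xi_j}.
\end{equation}
Represent $w\in W$ by its values at the nodes $x_{K,j}=\Phi_K(\xi_{j_1},\dots,\xi_{j_d})$, and define $\Lambda$ by
\begin{equation}
\label{Lambda}
w^T\Lambda w=\sum_Kh_K^{d-2}\sum_{i=1}^d\ \sum_{j:\,j_i<m}\frac{\prod_{l\ne i}\rho_{j_l}}{\xi_{j_i+1}-\xi_{j_i}}\,\bigl(w(x_{K,j+e_i})-w(x_{K,j})\bigr)^2 .
\end{equation}
This is the Laplacian of a connected graph with positive weights and $O(N)$ edges. Let $\Lambda_0$ be its restriction to $W_0$. Applying~\eqref{GLL} in each variable gives
\begin{equation}
\label{Lambda_equivalence}
w^T\Lambda w\eqsim\|\nabla w\|^2,\qquad w\in W.
\end{equation}

\subsection{Spectral equivalence}
The next lemma shows that $W$ is rich enough to represent every discrete gradient of an $H^1$-function. Its proof is in Appendix~\ref{App:Fortin}.

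\begin{lemma}
\label{Lem:Fortin}
For every $u\in H^1(\Omega)$ there is $w\in W$ such that
\[
\Pi_k\nabla w=\Pi_k\nabla u,\qquad\|\nabla w\|\lesssim\|\nabla u\|.
\]
If $u\in H^1_0(\Omega)$, then $w$ can be chosen in $W_0$.
\end{lemma}

\begin{theorem}
\label{Thm:LOR}
Regard $R$ as a map from $W_0$ to $Y_0$. Then, uniformly in the mesh and the degree,
\[
R\Lambda_0^{-1}R^T\eqsim A^{-1}.
\]
\end{theorem}
\begin{proof}
Fix a coefficient vector $g$ and put $\tau=GA^{-1}g$. Then $g^TA^{-1}g=\|\tau\|^2$. By~\eqref{commute}, $g^TRw=(\tau,GRw)=(\tau,\nabla w)$ for $w\in W_0$. Hence~\eqref{Lambda_equivalence} yields
\begin{equation}
\label{dual_norm}
g^TR\Lambda_0^{-1}R^Tg=\sup_{w\in W_0}\frac{(g^TRw)^2}{w^T\Lambda_0w}\eqsim\sup_{w\in W_0}\frac{(\tau,\nabla w)^2}{\|\nabla w\|^2}.
\end{equation}
The last supremum is at most $\|\tau\|^2$. For the lower bound, $\tau$ is orthogonal to $Z_h$ by~\eqref{orthogonal}. Thus~\eqref{distance_div} and Lemma~\ref{Lem:Fortin} give
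\begin{equation}
\label{norming}
\|\tau\|=\min_{\sigma\in Z_h}\|\tau-\sigma\|\lesssim\sup_{u\in H^1_0(\Omega)}\frac{(\tau,\nabla u)}{\|\nabla u\|}\lesssim\sup_{w\in W_0}\frac{(\tau,\nabla w)}{\|\nabla w\|}.
\end{equation}
This proves the theorem.
\end{proof}

\subsection{Fast realization}
Number the mesh vertices. For an element or facet $S$ of dimension $s$, with vertices $a_0,\dots,a_s$ in increasing order, define collapsed coordinates by
\[
\Psi_S(t)=a_0+\sum_{i=1}^st_1\cdots t_i\,(a_i-a_{i-1}),\qquad t\in[0,1]^s .
\]
If $p\in\PP^k(S)$, then $p\circ\Psi_S\in\QQ^k$. Setting one $t_i=1$, or $t_d=0$, in $\Psi_T$ gives the maps $\Psi_F$ of the facets of $T$. Let $J^{(\beta)}_j$ be the orthonormal polynomials on $(0,1)$ for the weight $t^\beta$. With a normalizing constant $c_S$, the functions
\begin{equation}
\label{Dubiner}
\varphi_\alpha\circ\Psi_S=c_S\prod_{i=1}^st_i^{\beta_i}J_{\alpha_i}^{(2\beta_i+s-i)}(t_i),\qquad\beta_i=\alpha_{i+1}+\dots+\alpha_s,\quad|\alpha|\le j,
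\end{equation}
form an orthonormal basis of $\PP^j(S)$~\cite{Dubiner}.

We use the following facts from computer algebra~\cite{BSS,GG}. A univariate expansion of degree $O(k)$ in a family given by a three-term recurrence can be converted to monomials in $O(k\log^2k)$ operations. Evaluation and interpolation at $O(k)$ points have the same cost. Moreover, a linear algorithm can be transposed at the same cost, up to the sizes of its input and output.

Summing successively over $\alpha_1,\dots,\alpha_s$ in~\eqref{Dubiner} takes $O(k^{s-1})$ univariate evaluations. Therefore:
\begin{equation}
\label{tensor_cost}
\begin{minipage}{0.86\textwidth}
for $p\in\PP^k(S)$, the values of $p\circ\Psi_S$ on a tensor grid with $O(k)$ points per direction can be computed in $O(k^s\log^2k)$ operations.
\end{minipage}
\end{equation}
The nodes $x_{K,j}$ do not form such a grid. We reach them by local interpolation from an oversampled grid, as in~\cite{Boyd}.

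\begin{lemma}
\label{Lem:fast}
The matrices $G$ and $G^T$ can be applied in $O(N\log^2k)$ operations. For every $\theta\in(0,1)$ there is a linear map $\tilde R\colon W\to Y$ that maps $W_0$ into $Y_0$ and satisfies
\begin{equation}
\label{R_error}
\|G(\tilde R-R)w\|\le\theta\|\nabla w\|,\qquad w\in W.
\end{equation}
Both $\tilde R$ and $\tilde R^T$ can be set up and applied in $O(N\log^3(k/\theta))$ operations.
\end{lemma}
\begin{proof}
By~\eqref{G}, applying $G^T$ amounts to computing the coefficients of $\dv\tau$ and $\tau\cdot n$ from those of $\tau$. Evaluate $\tau\circ\Psi_T$ on the Gauss grid with $k+2$ points per direction, differentiate along the grid lines, and use the chain rule. This gives $\dv\tau$ at the Gauss points. Its coefficients follow by exact quadrature, which is a transposed evaluation. The traces are obtained in the same way on the faces $t_i=1$ and $t_d=0$. Now~\eqref{tensor_cost} and transposition prove the first claim.

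Let $S$ be an element or a facet. On each cell, or cell face, contained in $S$, the pullback of $wp\,dx$ with $w\in W$ and $p\in\PP^k(S)$ has degree at most $m+k+d-1\le2m-1$ in each variable. Gauss--Lobatto quadrature is thus exact:
\[
(w,p)_S=\sum_j\varpi_j\,w(x_j)\,p(x_j).
\]
Here the $x_j$ are the $O(k^s)$ nodes in $S$, and the weights $\varpi_j>0$ include the Jacobians.

Substituting $t_i=(1-\cos\vartheta_i)/2$ turns $p\circ\Psi_S$ into a trigonometric polynomial of degree at most $k$ in each $\vartheta_i$, with the same maximum norm. By~\eqref{tensor_cost}, we can sample it on the periodic grid of spacing $\delta=2\pi/(64k)$. Choose a preimage of $x_j$, and let $\tilde p(x_j)$ be the value there of the tensor product Lagrange interpolant on $M\ge2$ consecutive grid points per direction that enclose it.

In one variable, this interpolation has maximum norm at most $2^M$. By Bernstein's inequality, its relative error is at most $(k\delta)^M\le8^{-M}$. Treating the $s\le3$ variables one at a time, we obtain
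\begin{equation}
\label{offgrid}
|\tilde p(x_j)-p(x_j)|\le(1+2^M+4^M)8^{-M}\|p\|_{L^\infty(S)}\lesssim2^{-M}k^d|S|^{-1/2}\|p\|_S ,
\end{equation}
where the last step is the inverse inequality for polynomials on a simplex.

Let $\bar w_S$ be the mean of $w$ over $S$. Define the component $(\tilde Rw)_S$ by
\[
((\tilde Rw)_S,p)_S=(\bar w_S,p)_S+\sum_j\varpi_j\,(w(x_j)-\bar w_S)\,\tilde p(x_j)
\]
for all $p$ in the corresponding factor of $Y$. It vanishes if $w$ vanishes on $S$. From~\eqref{offgrid} and~\eqref{GLL},
\[
\|((\tilde R-R)w)_S\|_S\lesssim2^{-M}k^d\|w-\bar w_S\|_S .
\]
For $F\subset\partial T$, the Poincar\'e and trace inequalities give $\|w-\bar w_T\|_T\lesssim h_T\|\nabla w\|_T$ and $\|w-\bar w_F\|_F\lesssim h_T^{1/2}\|\nabla w\|_T$. Polynomial inverse inequalities in~\eqref{G} give
\[
\|Gy\|_T\lesssim k^2h_T^{-1}\|y_T\|_T+kh_T^{-1/2}\sum_{F\subset\partial T}\|y_F\|_F .
\]
Thus $\|G(\tilde R-R)w\|\lesssim2^{-M}k^{d+2}\|\nabla w\|$, and~\eqref{R_error} holds with $M=O(\log(k/\theta))$. Each value $\tilde p(x_j)$ costs $O(M^3)$ operations, including its interpolation weights. Together with~\eqref{tensor_cost} and transposition, this proves the cost bound.
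\end{proof}

\begin{theorem}
\label{Thm:LOR_fast}
There is $\theta_0>0$, depending only on $\Omega$ and the shape regularity, with the following property. If $\theta\le\theta_0$ and $L$ is a symmetric matrix with $L\eqsim\Lambda_0^{-1}$, then
\[
L_Y:=\tilde RL\tilde R^T\eqsim A^{-1}.
\]
\end{theorem}
\begin{proof}
As in~\eqref{dual_norm}, $g^TL_Yg$ is comparable to the square of $\sup_{w\in W_0}(\tau,G\tilde Rw)/\|\nabla w\|$. By~\eqref{R_error}, this supremum differs from the last one in~\eqref{norming} by at most $\theta\|\tau\|$. It is therefore comparable to $\|\tau\|$ when $\theta$ is small.
\end{proof}

From now on, $\theta$ is a fixed, sufficiently small constant.

\section{Block diagonal preconditioners}
\label{Sec:Block}
The pressure mass matrix is the identity in our basis, and the projection onto $Q_h$ is a rank-one correction. We precondition~\eqref{algebraic} by
\begin{equation}
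\label{block}
\mathcal{L}=\begin{bmatrix}\nu^{-1}I_d\otimes L_Y&0\\0&\nu I\end{bmatrix}.
\end{equation}

\begin{theorem}
\label{Thm:block}
If $L\eqsim\Lambda_0^{-1}$, then the eigenvalues of $\mathcal{L}\mathcal{A}$ lie in $[-C,-c]\cup[c,C]$, where $c,C>0$ are independent of the mesh size, $k$, and $\nu$. One step of preconditioned MINRES costs $d$ applications of $L$ and $O(N\log^3k)$ further operations.
\end{theorem}
\begin{proof}
The matrix $\mathcal{L}^{1/2}\mathcal{A}\mathcal{L}^{1/2}$ does not depend on $\nu$. By Theorem~\ref{Thm:LOR_fast}, its leading block is spectrally equivalent to the identity. By~\eqref{LBB} and $\|\tr G\uv\|\le\sqrt d\,\|G\uv\|$, its off-diagonal block has full row rank and singular values comparable to one. The inclusion follows from the eigenvalue bounds for saddle point matrices in~\cite{RW}. The cost follows from Lemma~\ref{Lem:fast}.
\end{proof}

Any uniform preconditioner for the graph Laplacian can serve as $L$. To obtain a bound on arbitrary meshes, we use the following theorem of Kyng and Sachdeva~\cite{KS}. Let a connected graph have positive weights, $n_v$ vertices, and $n_e$ edges. In expected time $O(n_e\log^3n_v)$, one can compute a Cholesky factorization with an expected number of $O(n_e\log^3n_v)$ nonzeros that, with probability $1-O(1/n_v)$, lies between $\frac12$ and $\frac32$ times the Laplacian. This applies to $\Lambda$, and also to $\Lambda_0$ once all boundary nodes are merged into one vertex.

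\begin{theorem}
\label{Thm:Stokes}
Given the load vector of~\eqref{hybrid} and $\epsilon\in(0,1)$, one can compute $(\uu',p')\in Y_0^d\times Q_h$ in an expected number of
\[
O\bigl(N\log^3N\,\log(1/\epsilon)\bigr)
\]
operations, setup included, such that with probability $1-O(1/N)$
\[
\nu^2\|G(\uu'-\uu)\|^2+\|p'-p_h\|^2\le\epsilon^2\bigl(\|\sigma_h\|^2+\|p_h\|^2\bigr).
\]
The constants are independent of the mesh size, $k$, and $\nu$.
\end{theorem}
\begin{proof}
Assembling~\eqref{Lambda} takes $O(N)$ operations. Let $L$ be the inverse of the approximate factorization of $\Lambda_0$. By Theorem~\ref{Thm:block}, MINRES with zero initial guess reduces the $\mathcal{L}$-norm of the residual by a fixed factor every two steps. By the same theorem, this norm is equivalent to the $\mathcal{L}^{-1}$-norm of the error. By Theorem~\ref{Thm:LOR_fast}, the square of the latter is comparable to $\nu\|G(\uu'-\uu)\|^2+\nu^{-1}\|p'-p_h\|^2$. Hence $O(\log(1/\epsilon))$ steps suffice, each of expected cost $O(N\log^3N)$.
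\end{proof}

\begin{remark}
\label{Rem:recurrence}
The fast univariate algorithms serve only to establish~\eqref{tensor_cost} and to differentiate along lines. With ordinary recurrences and differentiation matrices in their place, a step costs $O(k^{d+1})$ operations per element, apart from $L$. This is the order of a standard sum-factorized operator evaluation. No dense element or patch matrix is formed in either version.
\end{remark}

\section{Lagrange elements}
\label{Sec:Lagrange}
We now consider the Galerkin solution $u_r\in U_h^r$ of the Poisson equation, defined by
\begin{equation}
\label{Lagrange}
(\nabla u_r,\nabla v)=(f,v),\qquad v\in U_h^r .
\end{equation}
The moment map does not take values in $U_h^r$, so Theorem~\ref{Thm:LOR} does not apply directly. Instead, we characterize $\nabla U_h^r$ as the kernel of the curl and measure the curl in a negative norm. The use of a preconditioner to evaluate such a norm goes back to~\cite{BLP}.

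Throughout this section, $\partial\Omega$ is connected and $k=r+1$. Let $\mathcal{P}=\PP^{r-1}(\Th)^d$. Put $d'=1$ if $d=2$ and $d'=3$ if $d=3$. For $y\in Y^{d'}$, let $\curl_hy$ be obtained by replacing the gradient with $G$ in the definition of the curl. Thus $\curl_hy=\sum_iGy_i\times e_i$ if $d=3$, and $\curl_hy$ is a rotation of $Gy$ if $d=2$. Define
\[
\mathcal{C}=\Pi_{r-1}\curl_h\tilde R\colon W^{d'}\to\mathcal{P},\qquad
\mathcal{N}=\mathcal{C}\,(I_{d'}\otimes L')\,\mathcal{C}^T,
\]
where $L'$ is spectrally equivalent to the pseudoinverse of $\Lambda$. By~\eqref{commute} and~\eqref{R_error}, $\mathcal{C}$ annihilates constants.

\begin{proposition}
\label{Prop:kernel}
The kernel of $\mathcal{N}$ is $\nabla U_h^r$, and its nonzero eigenvalues are comparable to one.
\end{proposition}
\begin{proof}
By~\eqref{Lambda_equivalence},
\begin{equation}
\label{N_form}
(\mathcal{N}\tau,\tau)^{1/2}\eqsim\sup_{w\in W^{d'}}\frac{(\tau,\mathcal{C}w)}{\|\nabla w\|},\qquad\tau\in\mathcal{P}.
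\end{equation}
If $v\in U_h^r$, the fields $e_i\times\nabla v$, or the rotated gradient when $d=2$, lie in $Z_h$ and have zero normal trace on $\partial\Omega$. By~\eqref{orthogonal}, $(\nabla v,\curl_hy)=0$ for every $y\in Y^{d'}$. Thus $\mathcal{N}\nabla v=0$.

Now let $\tau\in\mathcal{P}$ be orthogonal to $\nabla U_h^r$. The orthogonal complement of $\nabla H^1_0(\Omega)$ consists of the divergence-free fields. Since $\partial\Omega$ is connected, each such field $\sigma$ equals $\curl z$ for some $z\in H^1(\Omega)^{d'}$ with $\|\nabla z\|\lesssim\|\sigma\|$~\cite[Chapter~I, Section~3]{GR}. Using~\eqref{distance_grad} and then Lemma~\ref{Lem:Fortin} for each component of $z$, we find
\[
\|\tau\|\lesssim\min_{u\in H^1_0(\Omega)}\|\tau-\nabla u\|\lesssim\sup_{z\in H^1(\Omega)^{d'}}\frac{(\tau,\curl z)}{\|\nabla z\|}\lesssim\sup_{w\in W^{d'}}\frac{(\tau,\curl w)}{\|\nabla w\|}\lesssim\|\tau\|.
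\]
Finally, \eqref{commute} and~\eqref{R_error} give $|(\tau,\mathcal{C}w)-(\tau,\curl w)|\lesssim\theta\|\tau\|\|\nabla w\|$. For small $\theta$, the right-hand side of~\eqref{N_form} is therefore comparable to $\|\tau\|$.
\end{proof}

\begin{theorem}
\label{Thm:Lagrange}
Suppose that $\partial\Omega$ is connected. Given the coefficients of $\Pi_rf$ and $\epsilon\in(0,1)$, one can compute $u'\in\PP^r(\Th)$ and $\tau'\in\mathcal{P}$ in an expected number of $O(N\log^3N\log(1/\epsilon))$ operations such that, with probability $1-O(1/N)$,
\[
\|u'-u_r\|+\|\tau'-\nabla u_r\|\le\epsilon\|f\|.
\]
The constants are independent of the mesh size and $r$.
\end{theorem}
\begin{proof}
For $y\in Y_0$, let $y^\circ\in\PP^r(\Th)$ collect the element components. Given $\phi\in\PP^r(\Th)$, the functional $y\mapsto(\phi,y^\circ)$ takes the value $(\phi,w)$ at $y=Rw$. By Theorem~\ref{Thm:LOR} and the Friedrichs inequality, its norm with respect to $\|Gy\|$ is $\lesssim\|\phi\|$. Hence
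\begin{equation}
\label{Poincare}
\|y^\circ\|\lesssim\|Gy\|,\qquad y\in Y_0 .
\end{equation}
For $v\in U_h^r$, we have $(Rv)^\circ=v$ and $GRv=\nabla v$. Consider the following three steps.
\begin{enumerate}
\item Find $y\in Y_0$ with $(Gy,Gz)=(f,z^\circ)$ for all $z\in Y_0$, and set $\tau=\Pi_{r-1}Gy$. By~\eqref{Poincare}, $\|\tau\|\lesssim\|f\|$. Taking $z=Rv$ gives $(\tau,\nabla v)=(f,v)$ for $v\in U_h^r$. Thus $\nabla u_r$ is the orthogonal projection of $\tau$ onto $\nabla U_h^r$.
\item Find the solution $x$ of $\mathcal{N}x=\mathcal{N}\tau$ in the range of $\mathcal{N}$. By Proposition~\ref{Prop:kernel}, $\tau-x=\nabla u_r$.
\item Find $y\in Y_0$ with $Ay=G^T(\tau-x)$. Then $y=Ru_r$ and $y^\circ=u_r$.
\end{enumerate}
We perform steps 1 and 3 by conjugate gradients preconditioned with $L_Y$. We perform step 2 by conjugate gradients with zero initial guess, whose iterates stay in the range of $\mathcal{N}$. By Theorem~\ref{Thm:LOR_fast} and Proposition~\ref{Prop:kernel}, each iteration converges at a uniform rate. The maps $\tau\mapsto\tau-x$ and $(\tau-x)\mapsto Gy$ are orthogonal projections, so they do not amplify earlier errors, and~\eqref{Poincare} controls the error in $y^\circ$. Thus $O(\log(1/\epsilon))$ iterations suffice in each step. Their cost is bounded as in Theorem~\ref{Thm:Stokes}.
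\end{proof}

\section{Conclusion}
\label{Sec:Conclusion}
We showed that low-order refined preconditioning extends to simplicial meshes when moments are used to transfer between the spaces. As a result, the MCS discretization of Stokes flow and the Lagrange discretization of the Poisson equation can be solved in nearly linear time, uniformly in the mesh size and the polynomial degree.

The results are asymptotic. The auxiliary grid is larger than the original space by a substantial constant factor, we have not analyzed rounding errors, and we report no computations. For the weakly symmetric method of~\cite{GLSb,HPW}, our argument would also require a discrete Korn inequality uniform in $k$, which we do not prove.

\appendix

\section{Proof of Lemma~\ref{Lem:distance}}
\label{App:distance}
For a mesh vertex $a$, let $\psi_a$ be its hat function, $\mathcal{T}_a$ the set of elements containing it, and $\omega_a$ the interior of their union. Let $\Gamma_a$ be the union of the facets of these elements that do not contain $a$. Put
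\[
H_a=\{z\in H(\dv;\omega_a):z\cdot n=0\text{ on }\Gamma_a\}.
\]
We use the following known result; see~\cite{BPS,EV15} for $d=2$ and~\cite{EV20,CFV} for $d=3$.

\begin{lemma}
\label{Lem:patch}
The following estimates hold uniformly in $j\ge1$.
\begin{itemize}
\item[(a)] Let $\zeta$ be an elementwise $\RT^j$ field on $\mathcal{T}_a$ with $\zeta\cdot n=0$ on $\Gamma_a$. Let $g\in\PP^j(\mathcal{T}_a)$, with zero mean if $a$ is an interior vertex. Then
\[
\min_{z\in H_a\cap\RT^j(\mathcal{T}_a),\ \dv z=g}\|\zeta-z\|_{\omega_a}\lesssim\min_{z\in H_a,\ \dv z=g}\|\zeta-z\|_{\omega_a}.
\]
\item[(b)] Let $\phi\in\PP^j(\mathcal{T}_a)$ vanish on $\Gamma_a$. Then
\[
\min_{v\in H^1_0(\omega_a)\cap\PP^j(\mathcal{T}_a)}\|\nabla_h(\phi-v)\|_{\omega_a}\lesssim\min_{v\in H^1_0(\omega_a)}\|\nabla_h(\phi-v)\|_{\omega_a}.
\]
\end{itemize}
\end{lemma}

Localizing with $\psi_a$ raises the degree by one. To recover it, we correct $\psi_a$ with a derivative along
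\[
X_a(x)=\psi_a(x)(a-x).
\]
This field is continuous, tangential to every facet, and zero on $\Gamma_a$. It satisfies $|\nabla X_a|\lesssim1$ and $\sum_aX_a=0$. Moreover,
\begin{equation}
\label{Bernstein}
\|X_a\cdot\nabla p\|_T\lesssim j\|p\|_T,\qquad p\in\PP^j(T).
\end{equation}
To see this, let $\partial_{ab}=(a-b)\cdot\nabla$ for vertices $a,b$ of $T$, so that $X_a\cdot\nabla=\sum_b\psi_a\psi_b\partial_{ab}$ on $T$. The operator $-\sum_{\{a,b\}}\partial_{ab}(\psi_a\psi_b\partial_{ab}\,\cdot\,)$ is self-adjoint on $\PP^j(T)$, with largest eigenvalue $j(j+d)$. Thus $\sum_{\{a,b\}}\|(\psi_a\psi_b)^{1/2}\partial_{ab}p\|_T^2\le j(j+d)\|p\|_T^2$, which implies~\eqref{Bernstein}.

\begin{proof}[Proof of~\eqref{distance_div}]
Let $\nabla u$ be the orthogonal projection of $\tau$ onto $\nabla H^1_0(\Omega)$. The right-hand side of~\eqref{distance_div} equals $\|\nabla u\|$, and $\sigma_0=\tau-\nabla u$ is divergence-free. The projection of $\tau$ onto $\nabla U_h^1$ has norm at most $\|\nabla u\|$. After subtracting it, we may assume that $(\tau,\nabla\psi_a)=0$ for all interior vertices.

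We apply the following construction twice. Let $\sigma$ be divergence-free. Suppose that linear operators $\mathcal{E}_a$, with values supported in $\overline{\omega}_a$, satisfy $\sum_a\mathcal{E}_a\tau=\tau$ and
\begin{itemize}
\item[(i)] $\mathcal{E}_a\tau$ is elementwise in $\RT^j$, with zero normal trace on $\Gamma_a$, where $j\ge k$;
\item[(ii)] $\mathcal{E}_a\sigma\in H_a$ and $\dv\mathcal{E}_a\sigma=\nabla\psi_a\cdot\sigma$;
\item[(iii)] $\|\mathcal{E}_a(\tau-\sigma)\|_{\omega_a}\lesssim\|\tau-\sigma\|_{\omega_a}$.
\end{itemize}
If $a$ is interior, both $\nabla\psi_a\cdot\tau$ and $\nabla\psi_a\cdot\sigma$ have zero mean. The Poincar\'e--Friedrichs inequality on $\omega_a$ therefore provides $z\in H_a$ with $\dv z=\nabla\psi_a\cdot(\tau-\sigma)$ and $\|z\|_{\omega_a}\lesssim\|\tau-\sigma\|_{\omega_a}$. Apply Lemma~\ref{Lem:patch}(a) with $\zeta=\mathcal{E}_a\tau$ and $g=\nabla\psi_a\cdot\tau$, using $\mathcal{E}_a\sigma+z$ on the right-hand side. We obtain $z_a\in H_a\cap\RT^j(\mathcal{T}_a)$ with
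\[
\dv z_a=\nabla\psi_a\cdot\tau,\qquad\|\mathcal{E}_a\tau-z_a\|_{\omega_a}\lesssim\|\tau-\sigma\|_{\omega_a}.
\]
The sum $\sigma'=\sum_az_a$ is a divergence-free Raviart--Thomas field, so it lies in $\PP^j(\Th)^d$. By finite overlap, $\|\tau-\sigma'\|\lesssim\|\tau-\sigma\|$.

First take $\sigma=\sigma_0$, $j=k+1$, and let $\mathcal{E}_a$ be multiplication by $\psi_a$. This gives a divergence-free $\sigma_1\in\PP^{k+1}(\Th)^d$ with $\|\tau-\sigma_1\|\lesssim\|\nabla u\|$.

Next take $\sigma=\sigma_1$, $j=k$, and define elementwise
\[
\mathcal{E}_a\zeta=\psi_a\zeta+\frac{1}{k+d}\mathcal{D}_a\zeta,\qquad
\mathcal{D}_a\zeta=(X_a\cdot\nabla)\zeta-(\zeta\cdot\nabla)X_a+(\dv X_a)\zeta .
\]
Since $\sum_aX_a=0$, these operators sum to the identity. Property (iii) follows from~\eqref{Bernstein}. With the divergence taken row-wise,
\[
\mathcal{D}_a\zeta=\dv(\zeta\otimes X_a-X_a\otimes\zeta)+X_a\dv\zeta .
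\]
The matrix in parentheses is skew-symmetric, and $X_a\cdot n=0$ on facets. Hence $\mathcal{D}_a\sigma_1$ is divergence-free on each element, and $n\cdot\mathcal{D}_a\zeta=\dv_F((\zeta\cdot n)X_a)$ on each facet $F$. This proves (ii) and the trace condition in (i).

It remains to check the degree. On an element, let $\ell$ be the linear part of $\psi_a$, and let $\tau_k$ be the homogeneous part of $\tau$ of degree $k$. The quadratic part of $X_a$ is $-\ell x$. By Euler's identity, the part of $\mathcal{D}_a\tau$ of degree $k+1$ is $-(k+d)\ell\tau_k+(\tau_k\cdot\nabla\ell)x$. The first term cancels the leading part of $\psi_a\tau$, so $\mathcal{E}_a\tau\in\RT^k$. The construction now yields $\sigma'\in Z_h$ with $\|\tau-\sigma'\|\lesssim\|\nabla u\|$.
\end{proof}

\begin{proof}[Proof of~\eqref{distance_grad}]
Fix $u\in H^1_0(\Omega)$. On each $T$, the regularized Poincar\'e operator $\mathcal{R}$ of~\cite{CM} maps $\PP^{r-1}(T)^d$ into $\PP^r(T)$ and satisfies $\|\nabla\mathcal{R}\zeta\|_T\lesssim\|\zeta\|_T$ and $\nabla\mathcal{R}\nabla u=\nabla u$. Let $\phi|_T$ be $\mathcal{R}\tau$ plus the constant that gives it the same mean as $u$. With $\tn{e}^2=\sum_T(\|\nabla e\|_T^2+h_T^{-2}\|e\|_T^2)$, we have
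\[
\tn{\phi-u}\lesssim\|\tau-\nabla u\|.
\]

Let $v\in H^1_0(\Omega)$, and suppose that linear operators $\mathcal{E}_a$ satisfy $\sum_a\mathcal{E}_a\phi=\phi$ and the following conditions: $\mathcal{E}_a\phi\in\PP^j(\mathcal{T}_a)$ vanishes on $\Gamma_a$, $\mathcal{E}_av\in H^1_0(\omega_a)$, and $\tn{\mathcal{E}_a(\phi-v)}_{\omega_a}\lesssim\tn{\phi-v}_{\omega_a}$. Lemma~\ref{Lem:patch}(b) provides $v_a\in H^1_0(\omega_a)\cap\PP^j(\mathcal{T}_a)$ with $\|\nabla_h(\mathcal{E}_a\phi-v_a)\|_{\omega_a}\lesssim\tn{\phi-v}_{\omega_a}$. The Friedrichs inequality for $\mathcal{E}_av-v_a$ gives the same bound for $\tn{\mathcal{E}_a\phi-v_a}_{\omega_a}$. Hence $v'=\sum_av_a\in U_h^j$ satisfies $\tn{\phi-v'}\lesssim\tn{\phi-v}$.

First take $v=u$, $j=r+1$, and multiplication by $\psi_a$. This gives $v_1\in U_h^{r+1}$. Next take $v=v_1$, $j=r$, and
\[
\mathcal{E}_ae=\psi_ae+r^{-1}X_a\cdot\nabla_he .
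\]
Euler's identity shows that $\mathcal{E}_a\phi$ has degree at most $r$. Since $X_a$ is tangential to the facets and zero on $\Gamma_a$, we have $\mathcal{E}_av_1\in H^1_0(\omega_a)$. The bound on $\mathcal{E}_a$ follows by applying~\eqref{Bernstein} to $\phi-v_1$ and its first derivatives. We obtain $v'\in U_h^r$ with $\tn{\phi-v'}\lesssim\|\tau-\nabla u\|$, and the triangle inequality completes the proof.
\end{proof}

\section{Proof of Lemma~\ref{Lem:Fortin}}
\label{App:Fortin}
We first construct some univariate operators. In this part, $\|\cdot\|$ is the norm of $L^2(0,1)$. Let $P_j$ be the Legendre polynomials on $(0,1)$ with $P_j(1)=1$, and put $P_{-1}=0$. Recall that $\|P_j\|^2=1/(2j+1)$ and $(P_{j+1}-P_{j-1})'=2(2j+1)P_j$. Since $m=2\mu$, the standard inverse inequalities~\cite{BM} read
\begin{equation}
\label{inverse}
\|v'\|\lesssim\mu^2\|v\|,\qquad|v(0)|+|v(1)|\lesssim\mu\|v\|,\qquad v\in\PP^m .
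\end{equation}
Define the filter $\mathcal{S}\colon L^2(0,1)\to\PP^m$ by $\mathcal{S}P_j=\chi_jP_j$, where $\chi_j=\min\{1,\max\{0,2-j/\mu\}\}$. It is an $L^2$-contraction, it preserves moments against $\PP^\mu$, and it commutes with the reflection $t\mapsto1-t$.

\begin{lemma}
\label{Lem:1D}
For $v\in H^1(0,1)$,
\begin{equation}
\label{filter}
\|(\mathcal{S}v)'\|\lesssim\|v'\|,\qquad|(\mathcal{S}v-v)(0)|+|(\mathcal{S}v-v)(1)|\lesssim\mu^{-1}\|v'\|.
\end{equation}
Moreover, there are $\ell_0,\ell_1\in\PP^m$, orthogonal to $\PP^\mu$, such that $\ell_i(j)=\delta_{ij}$ for $i,j\in\{0,1\}$, $\ell_1(t)=\ell_0(1-t)$, and $\|\ell_i\|\lesssim\mu^{-1}$.
\end{lemma}
\begin{proof}
Write $v=c+\sum_{l\ge0}b_l(P_{l+1}-P_{l-1})$, so that $\|v'\|^2=4\sum_l(2l+1)b_l^2$. Then $\mathcal{S}v=v_*+e$, where
\[
v_*=c+\sum_{l\ge0}\chi_{l+1}b_l(P_{l+1}-P_{l-1}),\qquad
e=\sum_{l=\mu}^{2\mu}(\chi_{l+1}-\chi_{l-1})b_lP_{l-1}.
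\]
Clearly $\|v_*'\|\le\|v'\|$. The functions $v_*$ and $v$ agree at both endpoints, because $\chi_1=1$ and $P_{l+1}-P_{l-1}$ vanishes there for $l\ge1$. Since $|\chi_{l+1}-\chi_{l-1}|\le2/\mu$, we have $\|e\|\lesssim\mu^{-2}\|v'\|$. Applying~\eqref{inverse} to $e$ proves~\eqref{filter}.

Let $\ell_+$ and $\ell_-$ be the quotients $\sum(2j+1)P_j/\sum(2j+1)$, taken over the even and the odd $j$ with $\mu<j\le2\mu$, respectively. Both index sets are nonempty since $\mu\ge2$. Then $\ell_\pm(1)=1$, $\ell_\pm(0)=\pm1$, and $\|\ell_\pm\|^2=1/\sum(2j+1)\lesssim\mu^{-2}$. Take $\ell_1=(\ell_++\ell_-)/2$ and $\ell_0=(\ell_+-\ell_-)/2$.
\end{proof}

For $v\in\PP^\mu$, put $Ev=v-v(0)\ell_0-v(1)\ell_1$. This polynomial vanishes at both endpoints and has the same moments as $v$ against $\PP^\mu$. By~\eqref{inverse}, $\|Ev\|\lesssim\|v\|$. The operator $E$ also commutes with the reflection.

\begin{proof}[Proof of Lemma~\ref{Lem:Fortin}]
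All norms on cells $K$ and their faces $\gamma$ are taken in reference coordinates. Let $\pi$ denote the $L^2$-projection onto $\QQ^\mu$ on a reference cell or face, and put
\[
\eta_K^2=\sum_{K'\cap K\ne\emptyset}\|\nabla\hat u_{K'}\|_{\hat K}^2 .
\]
We refer to $u\in H^1_0(\Omega)$, with target space $W_0$, as the Dirichlet case.

\emph{Step 1: filtering.} Set $z_K=\mathcal{S}^{\otimes d}\hat u_K$, and set $z_\gamma=\mathcal{S}^{\otimes(d-1)}(\hat u_K|_\gamma)$ for each face $\gamma$ of $K$. By the symmetry of $\mathcal{S}$, $z_\gamma$ does not depend on the cell from which it is computed. Use~\eqref{filter} in one variable and the $L^2$-contraction property in the others. This gives
\begin{equation}
\label{step1}
\|\nabla z_K\|_{\hat K}\lesssim\|\nabla\hat u_K\|_{\hat K},\qquad
\|z_K-z_\gamma\|_\gamma\lesssim\mu^{-1}\|\nabla\hat u_K\|_{\hat K}.
\end{equation}
In the Dirichlet case, $z_\gamma=0$ on boundary faces.

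\emph{Step 2: averaging.} As in~\cite{BE}, define $v\in W$ by averaging, at each node $x$, the values $z_K(x)$ of the cells that contain $x$. In the Dirichlet case, assign zero to the boundary nodes.

Since $\Omega$ is Lipschitz, the boundedly many cells containing $x$ are connected through faces containing $x$. If $x\in\partial\Omega$, some boundary face contains $x$. Thus $|v(x)-z_K(x)|^2$ is bounded by a constant times the sum of $|z_{K'}(x)-z_\gamma(x)|^2$ over all faces $\gamma\ni x$ and adjacent cells $K'$. The tensor Gauss--Lobatto weight of $x$ in $K$ is $\rho_0\eqsim\mu^{-2}$ times its weight in any such $\gamma$. Hence~\eqref{GLL} and~\eqref{step1} give
\begin{equation}
\label{step2}
\|\hat v_K-z_K\|_{\hat K}\lesssim\mu^{-2}\eta_K .
\end{equation}

\emph{Step 3: restoring the moments.} Since $\mathcal{S}$ preserves moments, the defects of $v$ are
\[
e_K=\pi(\hat u_K-\hat v_K)=\pi(z_K-\hat v_K),\qquad
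e_\gamma=\pi\bigl((\hat u_K-\hat v_K)|_\gamma\bigr)=\pi\bigl(z_\gamma-\hat v_K|_\gamma\bigr).
\]
By~\eqref{step1}, \eqref{step2}, and~\eqref{inverse}, we have $\|e_K\|_{\hat K}\lesssim\mu^{-2}\eta_K$ and $\|e_\gamma\|_\gamma\lesssim\mu^{-1}\eta_K$. In the Dirichlet case, $e_\gamma=0$ on boundary faces. For the face $\gamma=\{t_i=j\}$, $j\in\{0,1\}$, let $\ell_\gamma(t)=\ell_j(t_i)$, and define
\[
\hat w_K=\hat v_K+E^{\otimes d}e_K+\sum_{\gamma\subset\partial K}\ell_\gamma\,E^{\otimes(d-1)}e_\gamma .
\]
The cell correction vanishes on $\partial K$. The correction for $\gamma$ vanishes on the other faces, and its trace on $\gamma$ is the same from both sides. Therefore $w\in W$, and $w\in W_0$ in the Dirichlet case. The face corrections are orthogonal to $\QQ^\mu$ on $\hat K$. It follows that
\begin{equation}
\label{moments}
\hat u_K-\hat w_K\ \text{ is orthogonal to }\QQ^\mu\text{ on }\hat K\text{ and on each face of }\hat K.
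\end{equation}
All corrections have $L^2$-norm $\lesssim\mu^{-2}\eta_K$, so $\|\hat w_K-z_K\|_{\hat K}\lesssim\mu^{-2}\eta_K$. By~\eqref{inverse} and~\eqref{step1}, $\|\nabla\hat w_K\|_{\hat K}\lesssim\eta_K$. Neighboring cells have comparable sizes. Multiplying the square of this bound by $h_K^{d-2}$ and summing gives $\|\nabla w\|\lesssim\|\nabla u\|$.

Finally, let $K\subset T$ and $\tau\in\PP^k(T)^d$. A change of variables gives
\[
(\tau,\nabla(u-w))_K=(\hat\tau,\nabla(\hat u_K-\hat w_K))_{\hat K},\qquad
\hat\tau=|\det D\Phi_K|\,(D\Phi_K)^{-1}(\tau\circ\Phi_K).
\]
Since $\Phi_K$ is multilinear, $\tau\circ\Phi_K\in(\QQ^k)^d$, and the cofactors of $D\Phi_K$ lie in $\QQ^{d-1}$. Thus $\hat\tau\in(\QQ^\mu)^d$. Integration by parts and~\eqref{moments} show that the integral vanishes. Summing over $K\subset T$ proves $\Pi_k\nabla w=\Pi_k\nabla u$.
\end{proof}

\end{document}
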